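\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Odd maps and Betti numbers]
{Odd maps to the 3-sphere and Betti numbers of symplectic
4-manifolds with Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic $4$-manifold, and
write $K_\omega\in H^2(M;\ZZ)$ for its canonical class. When $M$ is
minimal, one says that its Kodaira dimension $\kappa$ is zero if
\[
K_\omega\cdot[\omega]=0\quad\text{and}\quad K_\omega\cdot K_\omega=0
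\]
(\cite{L1}, \cite{McS}). Blow-ups of such a manifold are also said to
have $\kappa=0$. The standard minimal examples are the K3 surface, the
Enriques surface and the orientable $T^2$-bundles over $T^2$.
Li \cite{L2} and Bauer \cite{B} showed independently that no other
rational homology type occurs. In this paper we give a short proof of
their theorem.

\begin{theorem}\label{main}
A minimal symplectic $4$-manifold $M$ with $\kappa=0$ has the rational
homology of the K3 surface, of the Enriques surface, or of a
$T^2$-bundle over $T^2$. More precisely, $(b_1,b^+,b^-)$ is one of
\[
(0,3,19),\quad (0,1,9),\quad (4,3,3),\quad (3,2,2),\quad (2,1,1).
\]
Consequently,
\begin{enumerate}
\item the Euler number $\chi$ belongs to $\{0,12,24\}$,
\item the signature $\sigma$ belongs to $\{0,-8,-16\}$,
\item $b^+\leq 3$, $b^-\leq 19$ and $b_1\leq 4$.
\end{enumerate}
\end{theorem}

Before \cite{L2} and \cite{B}, this was known for $b_1=0$ by the work
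of Morgan and Szab\'o \cite{MS}, and for $b_1\leq 4$ by \cite{L1}.
Taubes' theorems reduce it to the following statement, which is
Theorem \ref{vanishing} below: \emph{if $2\chi+3\sigma=0$ and
$b^+\geq4$, the Seiberg--Witten invariant of a spin structure is
even.}

The proofs of this statement by Li and Bauer, and the later one by
Baraglia \cite[Theorem 3.6]{Ba}, begin in the same way. They replace
the Seiberg--Witten equations by a finite dimensional approximation
(\cite{F}, \cite{BF}), which is a $\Pin$-equivariant map of sphere
bundles over the Picard torus, and they rely on a comparison theorem to
recover the invariant from that map. Li then develops splitting and
embedding theorems for quaternionic bundles, together with a bordism
invariant. Bauer applies equivariant obstruction theory. Baraglia
constructs a refined invariant in equivariant cohomology and uses the
relation $u^3=0$ in $H^*(B\Pin;\ZZ_2)$. He goes on to compute the mod
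$2$ invariants of all spin structures, and Adachi \cite{A} has
rederived part of that computation in a study of families of homology
tori.

We work with the ordinary moduli spaces instead. When $b^+\geq4$, there
is a linear $3$-sphere of perturbations with no reducible solutions.
The solutions over it form a closed $3$-manifold $N$ with a free
involution. The projection $f\colon N\to S^3$ is an odd map, and its
mod $2$ degree is the Seiberg--Witten invariant. For dimension reasons
there is also an odd map from $N$ to the $2$-sphere of imaginary unit
quaternions. Multiply $f$ by this map, using the group law of $S^3$.
The homotopy class of $f$ does not change, but a product of two odd
maps is even, so the points of each fiber now come in pairs.

This argument needs no finite dimensional approximation, no index
bundle, and no equivariant cohomology or obstruction theory. The Picard
torus never appears, so $b_1$ plays no role. Beyond the textbook
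properties of the moduli spaces, it uses only transversality and the
homotopy invariance of the mod $2$ degree.

Several ingredients come from earlier work. Pairing off solutions by
the $\Pin$ symmetry is the method of \cite{MS} and \cite{RS}. Letting
the perturbation range over a sphere with the antipodal action is
Baraglia's idea, and his proof is the closest to ours: Lemma \ref{odd}
is an elementary substitute for the relation $u^3=0$. The Hopf map
$s\mapsto s\qi\bar s$ is used in both \cite{L2} and \cite{B}, and the
deduction in Section \ref{final} is the usual one from those papers.
What we add is the reduction to a single $3$-manifold of solutions, and
the multiplication in $S^3$ that pairs them off.

As in \cite{L2}, some of the bounds extend to non-minimal manifolds.

\begin{corollary}\label{nonminimal}
If a symplectic $4$-manifold, minimal or not, has $\kappa=0$, then
$b^+\leq3$, $b_1\leq4$ and $\chi\geq0$.
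\end{corollary}

\section{Odd maps to the 3-sphere}

Let $S^3\subset\HH$ be the group of unit quaternions. It contains the
subgroups $U(1)=\{e^{t\qi}\}$ and $\Pin=U(1)\cup U(1)\qj$. Let
$\eps\colon\Pin\to\{\pm1\}$ be the homomorphism with kernel $U(1)$.
Then
\begin{equation}\label{sign}
g\,\qi\,g^{-1}=\eps(g)\,\qi\qquad\text{for all } g\in\Pin.
\end{equation}

For a smooth map from a closed $3$-manifold to $S^3$, the parity of the
number of preimages of a regular value depends only on the homotopy
class of the map \cite[\S4]{Mi}. This parity is the mod $2$ degree. The
domain is allowed to be non-orientable, disconnected or empty.

\begin{lemma}\label{odd}
Let $P$ be a closed $4$-manifold with a smooth free right action of
$\Pin$. Let $f\colon P\to S^3$ be a smooth map such that
$f(pg)=\eps(g)f(p)$ for all $p\in P$ and $g\in\Pin$. Then the induced
map from the closed $3$-manifold $N=P/U(1)$ to $S^3$ has mod $2$ degree
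zero.
\end{lemma}

\begin{proof}
Let $\Pin$ act on $\HH$ by right multiplication. Then
$(P\times\HH)/\Pin$ is a real vector bundle of rank $4$ over the
$3$-manifold $P/\Pin$, so a generic section has no zeros. Such a
section is a smooth map
\[
s\colon P\to\HH\setminus\{0\}\qquad\text{with}\qquad s(pg)=s(p)g.
\]
Define $f_t\colon P\to S^3$ by the quaternionic product
\[
f_t=f\cdot s\,e^{t\qi}s^{-1},\qquad 0\leq t\leq\pi/2.
\]
Each $f_t$ is $U(1)$-invariant, because $U(1)$ commutes with
$e^{t\qi}$. Thus $f_t$ is a homotopy of maps $N\to S^3$, starting at
$f_0=f$ and ending at $f_{\pi/2}=f\cdot s\qi s^{-1}$.

The action of $\qj$ changes the sign of $f$, and by \eqref{sign} it
changes the sign of $s\qi s^{-1}$ too. Hence $f_{\pi/2}$ is invariant
under the involution of $N$ induced by $\qj$. This involution has no
fixed points, since $\Pin$ acts freely on $P$. Therefore every regular
fiber of $f_{\pi/2}\colon N\to S^3$ has an even number of points.
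\end{proof}

\section{Seiberg--Witten equations on spin manifolds}

Throughout this section $M$ is a closed connected oriented Riemannian
$4$-manifold, and $c$ is the Spin$^c$ structure induced by a spin
structure on $M$. We fix notation and recall the standard facts that we
use.

\subsection{The moduli spaces}
The spinor bundles $S^\pm$ are bundles of right $\HH$-modules, with
complex structure given by $\qi$. Clifford multiplication and the Dirac
operator $D$ are $\HH$-linear. For a real $1$-form $a$, a section
$\phi$ of $S^+$ and a real self-dual $2$-form $\eta$, the perturbed
Seiberg--Witten equations read
\begin{equation}\label{sw}
D_a\phi:=D\phi+(a\cdot\phi)\qi=0,\qquad d^+a-q(\phi)=\eta.
\end{equation}
In a local spin frame, which identifies $S^+$ with $\HH$ and
$\Lambda^+$ with $\operatorname{Im}\HH$, the quadratic term $q(\phi)$
is a fixed real multiple of $\phi\qi\bar\phi$ (see \cite{F}). A gauge
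transformation $u\colon M\to U(1)$ acts by
$(a,\phi)u=(a+\qi u^{-1}du,\ \phi u)$.

We take $a$ and $\phi$ of Sobolev class $L^2_4$, and $u$ of class
$L^2_5$. Let $\Omega$ be the Hilbert space of self-dual $2$-forms of
class $L^2_3$, and let $\Omega^*\subset\Omega$ be the open set of forms
with nonzero harmonic part. Since $d^+a$ has zero harmonic part,
\eqref{sw} has no solution with $\phi\equiv0$ when $\eta\in\Omega^*$.

Let $\mathcal G_0$ be the group of gauge transformations that equal $1$
at a chosen point of $M$, and put
\[
\mathcal P=\{(a,\phi): D_a\phi=0,\ \phi\not\equiv0\}/\mathcal G_0,
\qquad \mathcal Z=\mathcal P/U(1),
\]
where $U(1)$ acts by constant gauge transformations. Define
\[
\mu\colon\mathcal Z\to\Omega,\qquad \mu[a,\phi]=d^+a-q(\phi).
\]
The fiber $\mu^{-1}(\eta)$ is the moduli space of irreducible solutions
of \eqref{sw}. So $\mathcal Z$ is the usual parametrized moduli space,
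and $\mu$ is its projection to the space of perturbations.

The next proposition lists the facts on which the definition of the
Seiberg--Witten invariant $SW(M,c)$ rests. See \cite[Chapters 4--6]{Mo}
or \cite[\S\S2.2--2.3]{N}. They hold, with the appropriate index and
set $\Omega^*$, for every Spin$^c$ structure.

\begin{proposition}\label{standard}
With the notation above, the following hold.
\begin{enumerate}
\item $\mathcal Z$ is a separable Hilbert manifold,
$\mathcal P\to\mathcal Z$ is a smooth principal $U(1)$-bundle, and
$\mu$ is a smooth Fredholm map of index $-(2\chi+3\sigma)/4$.
\item If $C\subset\Omega^*$ is compact, so is $\mu^{-1}(C)$.
\item If $b^+\geq2$ and $2\chi+3\sigma=0$, then
$SW(M,c)\equiv\#\mu^{-1}(\eta)\pmod 2$ for every regular value
$\eta\in\Omega^*$ of $\mu$.
\end{enumerate}
\end{proposition}

\subsection{The symmetry}
For $g\in\Pin$, set $(a,\phi)g=(\eps(g)a,\ \phi g)$. By \eqref{sign},
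\[
D_{\eps(g)a}(\phi g)=(D_a\phi)g,\qquad q(\phi g)=\eps(g)q(\phi).
\]
Also $((a,\phi)u)g=((a,\phi)g)u^{\eps(g)}$ for $u\in\mathcal G_0$. Hence
the action of $U(1)$ on $\mathcal P$ extends to a smooth right action
of $\Pin$. Regarding $\mu$ as a map on $\mathcal P$, we have
\begin{equation}\label{equivariance}
\mu(pg)=\eps(g)\mu(p).
\end{equation}

\section{Vanishing of the mod 2 Seiberg--Witten invariant}

We now apply Lemma \ref{odd} to the solutions over a $3$-sphere of
perturbations.

\begin{theorem}\label{vanishing}
Let $M$ be a closed connected spin $4$-manifold with $2\chi+3\sigma=0$
and $b^+\geq4$, and let $c$ be the induced Spin$^c$ structure. Then
$SW(M,c)$ is even.
\end{theorem}

\begin{proof}
{\bf Step 1. The $3$-manifold.}
Let $\mathcal L$ be the set of real linear maps $L\colon\HH\to\Omega$
whose composition with the harmonic projection is injective. It is open
in the Hilbert space $\operatorname{Hom}_{\mathbb R}(\HH,\Omega)$, and
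it is nonempty because $b^+\geq4$. Consider
\[
\Phi\colon\mathcal Z\times S^3\times\mathcal L\to\Omega,\qquad
\Phi(z,v,L)=\mu(z)-Lv.
\]
Since $v\neq0$, the derivative of $\Phi$ in the variable $L$ is onto, so
$\Phi$ is a submersion. By Proposition \ref{standard}(1), $\mu$ has
index $0$, so each $\Phi(\cdot,\cdot,L)$ is Fredholm of index $3$. The
Sard--Smale theorem \cite{S}, applied to the projection
$\Phi^{-1}(0)\to\mathcal L$, now gives an $L\in\mathcal L$ for which
$0$ is a regular value of $\Phi(\cdot,\cdot,L)$. Fix this $L$. Then
\[
N=\{(z,v)\in\mathcal Z\times S^3:\mu(z)=Lv\}
\]
is a smooth $3$-manifold without boundary. It is compact by Proposition
\ref{standard}(2), as $L(S^3)$ is a compact subset of $\Omega^*$. Let
$f\colon N\to S^3$ be the projection $f(z,v)=v$.

{\bf Step 2. The degree of $f$ is the invariant.}
Let $v$ be a regular value of $f$. At a point $(z,v)\in N$ we have
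\[
T_{(z,v)}N=\{(\xi,w)\in T_z\mathcal Z\oplus T_vS^3: d\mu_z(\xi)=Lw\},
\]
so $\ker d\mu_z\cong\ker df_{(z,v)}=0$. Having index $0$, the operator
$d\mu_z$ is then onto. Thus $Lv\in\Omega^*$ is a regular value of
$\mu$, and Proposition \ref{standard}(3) gives
\[
SW(M,c)\equiv\#\mu^{-1}(Lv)=\#f^{-1}(v)\pmod2.
\]

{\bf Step 3. The degree of $f$ is even.}
The space
\[
P=\{(p,v)\in\mathcal P\times S^3:\mu(p)=Lv\}
\]
is a principal $U(1)$-bundle over $N$, hence a closed $4$-manifold. By
\eqref{equivariance} and the linearity of $L$, the formula
$(p,v)g=(pg,\ \eps(g)v)$ defines a smooth action of $\Pin$ on $P$. The
action is free, since $U(1)$ acts freely and every other element sends
$v$ to $-v$. Lemma \ref{odd}, applied to the map $(p,v)\mapsto v$,
shows that $f$ has mod $2$ degree zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

The symplectic input is the following theorem of Taubes. We write
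$c_\omega$ for the canonical Spin$^c$ structure, whose determinant line
bundle has first Chern class $-K_\omega$.

\begin{theorem}[Taubes]\label{taubes}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold with
$b^+\geq2$. Then
\begin{enumerate}
\item $SW(M,c_\omega)=\pm1$,
\item $K_\omega\cdot[\omega]\geq0$, with equality only if $K_\omega=0$
in $H^2(M;\ZZ)$.
\end{enumerate}
\end{theorem}

For (1) see \cite{T1}, and for (2) see \cite{T2} and the exposition
\cite{K}. Part (2) is also immediate from the result of \cite{T3} that
$K_\omega$ is Poincar\'e dual to an embedded symplectic surface,
possibly empty.

Table \ref{models} gives a model for each triple in Theorem \ref{main}.
For $A\in SL(2,\ZZ)$, we denote by $X_A$ the product of $S^1$ with the
mapping torus of $A\colon T^2\to T^2$. It is a $T^2$-bundle over $T^2$
with $\chi=\sigma=0$ and $b_1=2+\dim\ker(A-I)$.

\begin{table}[ht]
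\caption{}\label{models}
\renewcommand\arraystretch{1.3}
\[
\begin{array}{|c|c|c|c|c|l|}
\hline
b_1&b^+&b^-&\chi&\sigma&\text{model}\\
\hline
0&3&19&24&-16&\text{K3 surface}\\
0&1&9&12&-8&\text{Enriques surface}\\
4&3&3&0&0&X_I=T^4\\
3&2&2&0&0&X_A,\ A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\\
2&1&1&0&0&X_{-I}\\
\hline
\end{array}
\]
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf The bound on $b^+$.}
Since $[\omega]^2>0$, we have $b^+\geq1$. Since $M$ is almost complex,
$2\chi+3\sigma=K_\omega\cdot K_\omega=0$.

Suppose that $b^+\geq2$. Then $K_\omega=0$ by Theorem \ref{taubes}(2).
A trivialization of the determinant line bundle reduces the structure
group of $c_\omega$ to $\mathrm{Spin}(4)$, so $c_\omega$ is induced by
a spin structure. Its invariant is odd by Theorem \ref{taubes}(1), and
Theorem \ref{vanishing} forces $b^+\leq3$.

Thus $1\leq b^+\leq3$ in all cases, and $M$ is spin if $b^+\geq2$.

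{\bf The Betti numbers.}
Substituting $\chi=2-2b_1+2b^+-\sigma$ into $2\chi+3\sigma=0$ gives
\begin{equation}\label{signature}
\sigma=4(b_1-b^+-1).
\end{equation}
The class $K_\omega$ is characteristic for the intersection form, so
$\sigma\equiv K_\omega\cdot K_\omega=0\pmod8$. As
$\sigma\leq b^+\leq3$, it follows that $\sigma\leq0$. There are three
cases.

If $\sigma=0$, then $b^-=b^+$, and $b_1=b^++1$ by \eqref{signature}.
These are the last three rows of Table \ref{models}.

If $\sigma<0$ and $b^+=1$, then $4b_1-8=\sigma\leq-8$. Hence $b_1=0$,
$\sigma=-8$ and $b^-=9$. This is the second row.

If $\sigma<0$ and $b^+\geq2$, then $M$ is spin, so $16$ divides
$\sigma$ by Rokhlin's theorem. Thus $\sigma\leq-16$, and
\eqref{signature} gives $b_1\leq b^+-3\leq0$. Hence $b_1=0$, $b^+=3$,
$\sigma=-16$ and $b^-=19$. This is the first row.

Statements (1)--(3) can now be read from the table.
\end{proof}

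\begin{proof}[Proof of Corollary \ref{nonminimal}]
Apply Theorem \ref{main} to a minimal model. Each blow-up adds $1$ to
$\chi$ and changes neither $b^+$ nor $b_1$.
\end{proof}

\end{document}
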